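# Planar Networks Can Be Canonically Labeled in Nearly Diameter Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A canonical labeling of a planar graph can be computed sequentially in linear time. When the graph is itself the communication network and messages have logarithmic length, collecting it at one vertex takes $O(n)$ rounds. We know of no earlier bound that is polynomially smaller on planar networks of small diameter.

We give a randomized algorithm with $D\log^{O(1)}n$ rounds, where $D$ is the diameter. The same bound follows for testing isomorphism and for detecting symmetry. We also show that $\Omega(D)$ rounds are necessary, and that deterministic algorithms need $\Omega(n/\log n)$ rounds even on trees of logarithmic diameter.

## 1 Introduction

A *canonical labeling* numbers the vertices of a graph from $1$ to $n$ in such a way that isomorphic graphs become equal. It decides isomorphism and also provides an isomorphism when there is one.

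For planar graphs the problem is well understood in several models. Weinberg [Wei66] and Hopcroft and Tarjan [HT73] treated 3-connected planar graphs, and Hopcroft and Wong [HW74] reached linear time for all planar graphs. Miller and Reif [MR91] gave a parallel algorithm. Thierauf and Wagner [TW08] placed the 3-connected case in unambiguous logspace, and Datta et al. [DLN+09] placed the general case in logspace. Recently the problem was shown to be in DynFO [DKT+26].

We study the distributed CONGEST model. Here the graph is a network of processors, and each processor has to find its own label. Ghaffari and Haeupler [GH16a, GH16b] showed that a planar network of diameter $D$ can compute an embedding and a minimum spanning tree in $\tilde O(D)=D\log^{O(1)}n$ rounds. The same bound was later obtained for depth-first search [GP17] and reachability [Par20]. The question is whether it also holds for isomorphism.

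The closest earlier result is due to Levi and Medina [LM20]. They test in $O(n)$ rounds whether an arbitrary network is isomorphic to a graph known to one vertex. Symmetry has also been studied in distributed verification, where it requires certificates of $\Omega(n^2)$ bits per vertex [GS16], unless one can interact with a prover [KOS18].

In Section 3 we answer the question: planar networks can be canonically labeled in $\tilde O(D)$ rounds. The algorithm is randomized, but the canonical form does not depend on its coins.

As in the sequential and logspace algorithms, we decompose the graph into 2-connected and 3-connected components. Parter and Petruschka [PP22] find separation pairs in $\tilde O(D)$ rounds. We also need their tree structure and the sizes of the separated parts. These are computed in Section 4.

Section 5 derives the tests for isomorphism and symmetry. In Section 6 we show that the number of rounds is optimal up to logarithmic factors, and that randomness cannot be avoided.

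## 2 Preliminaries

A *network* is a connected simple graph $G$ with $n\ge2$ vertices and diameter $D$. Vertices have distinct identifiers of $O(\log n)$ bits. They may also have colors of $O(\log n)$ bits, which isomorphisms must preserve. In one round, $O(\log n)$ bits can be sent over each edge.

A value is *short* if it has $\log^{O(1)}n$ bits. All our randomized algorithms have error probability at most $n^{-c}$, for any prescribed constant $c$. By breadth-first search (BFS), the vertices learn $n$ and a 2-approximation of $D$ in $O(D)$ rounds. Edge-disjoint subgraphs can run algorithms simultaneously.

An edge $uv$ has two *darts*, $a=(u,v)$ and $\bar a=(v,u)$. The *tail* of $a$ is $u$ and its *head* is $v$. A *rotation scheme* $\rho$ permutes the darts with a common tail cyclically. Its *faces* are the cycles of $a\mapsto\rho(\bar a)$. A connected multigraph with a rotation scheme satisfies $|V|-|E|+|F|\le2$, and the scheme is *planar* if equality holds. A 3-connected planar graph has exactly two planar schemes, which are inverse to each other [Whi33].

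**Theorem 2.1** ([GH16a, GH16b]). *In $\tilde O(D)$ rounds, a planar network can compute a planar rotation scheme. Within the same bound, given a subgraph and a short value at each vertex, every vertex can learn the sum and the minimum of the values in its component of the subgraph.*

Following [GP17], we apply this to faces. A *corner* is the angle between two consecutive darts at a vertex. Create a node for every corner, and join it to its vertex and to the adjacent corners of its face. This graph is planar, has diameter $O(D)$, and is simulated by $G$ with constant overhead. The faces become disjoint cycles in it.

Hence all faces can simultaneously compute sums and minima, and broadcast short values to their vertices. In particular, they learn identifiers and their lengths. If some corners are marked, we can cut the cycles there, so that consecutive marked corners of a face exchange short messages. Each of these operations takes $\tilde O(D)$ rounds.

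**Lemma 2.2.** *Let $A$ be a connected subgraph of a graph of diameter at most $D$. Let $Z\subseteq V(A)$ be nonempty and contain every vertex of $A$ that has an edge outside $A$. Then $A$ has diameter less than $|Z|(2D+1)$.*

*Proof.* A shortest path from a vertex of $A$ to $Z$ stays in $A$. So the balls of radius $D$ in $A$ around the vertices of $Z$ cover $A$. A shortest path of $A$ has at most $2D+1$ vertices in each ball. ∎

**Names and codes.** A *naming* $\nu$ gives distinct *names* to the darts of a graph. Names are sequences of integers. The name $\nu(x)$ of a vertex is the least name of a dart with tail $x$. The *code* of the naming is the set of *records*
$$\big(\nu(a),\ \nu(\bar a),\ \nu(x),\ \mathrm{color}(x)\big),\qquad a\text{ a dart with tail }x.$$
The code determines the named graph, and each record is known to the vertex $x$. We write $(X,s,t)$ for a graph $X$ with marks on $s$ and $t$. Marks count as part of the color.

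A naming is *canonical* if its code does not depend on the representation of the input, that is, on identifiers, on the order of edges at a vertex, or on arbitrary choices of the algorithm. Isomorphic networks are representations of the same graph, so they get equal codes.

Our names will have $O(\log^2n)$ entries of $O(\log n)$ bits. We encode records as integers below $2^L$, where $L=O(\log^3n)$ and the encoding depends only on $n$. Codes are linearly ordered by putting $C<C'$ if the least element of $C\triangle C'$ lies in $C$.

We compare codes by the standard combination of fingerprints and binary search. Let $C$ be a set of integers below $2^\ell$, with $\ell=\log^{O(1)}n$. Fix a short prime $p>2^\ell n^{c'}$, for a large constant $c'$, and define
$$f_C(t,z)=\sum_{c\in C,\ c<t}z^c \bmod p .$$

**Lemma 2.3.** *Let $C_1,\dots,C_k$ be such sets. Suppose that for any $t,z$ one can test in $\tilde O(D)$ rounds whether all $f_{C_j}(t,z)$ agree. Then in $\tilde O(D)$ rounds one can find the least integer that lies in some but not all of the sets, or find that the sets are equal.*

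*Proof.* If two sets differ below $t$, their fingerprints differ by a nonzero polynomial in $z$ of degree less than $2^\ell$. A random $z$ is a root with probability at most $n^{-c'}$. Perform a binary search on $t$, with a fresh $z$ in each step. ∎

In particular, a connected subgraph of diameter $O(D)$ can compare two codes stored in it.

Now let $X_1,\dots,X_k$ be edge-disjoint connected subgraphs of diameter $O(D)$ with canonical namings. Suppose that they share their marked vertices and nothing else. A marked vertex receives the fingerprints of the $X_j$ over separate edges. It can therefore sort their codes in $\tilde O(D)$ rounds, using a sorting network of depth $O(\log^2 n)$ [Bat68]. We then prefix the names in each $X_j$ by its position. Ties occur only between equal codes, so this is a canonical naming of the union. We call this operation *sorting*.

**Decompositions.** A *block* is a maximal connected subgraph without a cut vertex. A *branch* at a vertex $x$ is a component of $G-x$ together with its edges to $x$.

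Let $B$ be 2-connected. The *bridges* of a pair $\{u,v\}$ are the edge $uv$, if present, and the components of $B-\{u,v\}$ together with their edges to $u$ and $v$. A *split* divides the edges of $B$ into two *sides* that have at least two edges each and share exactly two vertices, the *poles*. The other vertices of a side are its *inner* vertices. A split is *good* if at least one side is a single bridge of the poles and at least one side has no cut vertex.

We use Tutte's decomposition [Tut66, CE80].

- The good splits are the edges of a tree $\mathcal T$. Every edge of $B$ belongs to one node of $\mathcal T$, and deleting a tree edge separates the two sides of its split.
- The *skeleton* of a node consists of its edges of $B$ and one *virtual edge* for each incident tree edge. The virtual edge joins the poles and stands for the far side.
- Each skeleton is a cycle, a *bond* (two vertices with at least three parallel edges), or a simple 3-connected graph. No two cycles are adjacent in $\mathcal T$.
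- The nodes whose skeleton contains $v$ form a subtree $\mathcal T_v$. Its edges are the good splits with pole $v$.

A node is *central* if each of its virtual edges stands for at most half of the edges of $B$. There is one central node, or there are two adjacent ones.

## 3 Canonical Labeling of Planar Networks

**Theorem 3.1.** *There is a function $\mathrm{can}$ that maps each connected colored planar graph to an isomorphic graph on $\{1,\dots,n\}$ and is constant on isomorphism classes, with the following property. In $\tilde O(D)$ rounds, the vertices of a planar network $G$ can compute labels $\lambda(v)$ such that, with high probability, $\lambda$ is an isomorphism from $G$ to $\mathrm{can}(G)$.*

There are two obstacles. We cannot try all darts as the start of a traversal, as Weinberg does. We also cannot process the decomposition node by node, since its depth can be linear in $n$ even when $D=2$. The algorithm has four steps.

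1. We name a graph that is built on a fixed embedding. The set of candidate start darts is halved repeatedly, until the remaining ones are equivalent.
2. We name a block. Long paths of its decomposition tree are processed along short paths of the network.
3. We combine the blocks.
4. We replace the names by the numbers $1,\dots,n$.

Below we assume that all randomized subroutines succeed. There are polynomially many calls, so this holds with high probability.

### Step 1: Graphs with an embedded frame

- *Input:* A connected graph $S$ with at least one edge, the *frame*, and a planar rotation scheme $\rho$ for it. A network $X$ that arises from $S$ by replacing each edge $e=xy$ by a connected graph $N_e$ containing $x$ and $y$, and by attaching connected *pendant graphs* $Y_x$ at some vertices $x$. These graphs are otherwise disjoint, and they and $X$ have diameter $O(D)$. Canonical namings of all $(N_e,x,y)$, $(N_e,y,x)$ and $(Y_x,x)$.
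- *Output:* A naming of $X$ that is canonical for the given $S$ and $\rho$.

In each $N_e$, choose a shortest path between the ends of $e$. These paths form a subdivision $H$ of $S$, and $\rho$ extends uniquely to $H$. The lengths of the paths do not depend on our choices. Vertices of $S$ have the same distances in $H$ as in $X$, so $H$ has diameter $O(D)$. We compute the face lengths of $H$.

**A canonical forest.** Distances and a rotation scheme determine a canonical spanning tree from a given start dart [TW08]. We use a variant that has many roots and whose nodes are darts.

Let $W$ be a nonempty set of darts of $H$, and let $d(x)$ be the distance in $H$ from $x$ to the tails of $W$. The parent of a dart $a=(x,y)\notin W$ is
$$\mathrm{parent}(a)=\begin{cases}\bar a&\text{if }d(y)<d(x),\\ \rho(a)&\text{otherwise.}\end{cases}$$
If $d(x)>0$, rotating around $x$ reaches a dart that decreases $d$. If $d(x)=0$, it reaches a dart of $W$. So we obtain a forest with root set $W$.

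The possible children of a dart $b$ are $\bar b$ and $\rho^{-1}(b)$, and we order them in this way. Let $i(a)$ be the preorder number of $a$ in its tree. Every edge of $H$ carries at most one forest edge, and such an edge joins consecutive BFS layers. Hence subtree sums and preorder numbers can be computed layer by layer in $\tilde O(D)$ rounds.

We associate a set $R(a)$ of records with each dart $a$ of $H$. Let $x$ be its tail.

- $R(a)$ contains one record consisting of $i(\bar a)$, $i(\rho(a))$, the degree of $x$ in $H$, the length of the face of $a$, and the color of $x$. If $x\notin V(S)$, the color is left blank.
- If $x\in V(S)$ and $a$ starts the path for $e=xy$, then $R(a)$ also contains the code of $(N_e,x,y)$ and, if present, the code of $(Y_x,x)$.

Tags keep the three kinds of records apart. For $w\in W$, put
$$C(w)=\{\,i(a)\,2^L+c \mid a\text{ in the tree of }w,\ c\in R(a)\,\}.$$

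**Halving.** The algorithm is as follows.

> $W\leftarrow$ all darts of $H$
> **loop**
> &emsp; compute the forest for $W$
> &emsp; **if** all $C(w)$, $w\in W$, are equal **then stop**
> &emsp; $c\leftarrow$ the least integer in some but not all $C(w)$
> &emsp; $W\leftarrow$ the smaller of $\{w\mid c\in C(w)\}$ and $\{w\mid c\notin C(w)\}$, the first in case of a tie

There are $O(\log n)$ iterations. The sets $W$ do not depend on the representation.

We check that Lemma 2.3 applies. For a threshold $i_02^L+c_0$, each $N_e$ and $Y_x$ reports two fingerprints per code to its marked vertices: one of all records and one of the records below $c_0$. A dart $a$ contributes $z^{i(a)2^L}$ times the first kind of fingerprint of $R(a)$ if $i(a)<i_0$, the same factor times the second kind if $i(a)=i_0$, and nothing otherwise. We add the contributions in the forest and compare the sums over a BFS tree of $H$.

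The next lemma is a form of Hopcroft and Tarjan's theorem on indistinguishable edges [HT73].

**Lemma 3.2.** *When the loop stops, for any $w,w'\in W$ there is a permutation $\alpha$ of the darts of $H$ that commutes with $\rho$ and with reversal, maps $w$ to $w'$, and satisfies $R(\alpha(a))=R(a)$ for all $a$.*

*Proof.* As all $C(w)$ are equal, $R(a)$ depends only on $i(a)$. Let $\Omega$ be the set of pairs obtained from $(w,w')$ by repeatedly applying $\rho$ or reversal to both coordinates. Since $R(a)$ contains $i(\rho(a))$ and $i(\bar a)$, the two darts of every pair have the same number. So they have the same degree and the same face length.

With these two operations, $\Omega$ is the set of darts of a connected multigraph with a rotation scheme. The projection to the first coordinate commutes with both operations. Since $H$ is connected, all its fibers have the same size $k$.

Degrees and face lengths agree within each pair. Hence the darts of each vertex, edge and face of $\Omega$ project bijectively onto those of a vertex, edge or face of $H$. Thus $\Omega$ has $k$ times as many vertices, edges and faces as $H$. Its Euler characteristic is $2k\le2$, so $k=1$. The same holds for the second coordinate, and $\Omega$ is the graph of the required permutation. ∎

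Choose any $w\in W$ and recompute the forest for the single root $w$. By Lemma 3.2, the new set $C(w)$ does not depend on the choice. Now all darts of $H$ have different numbers.

For an edge $e=xy$ of $S$, consider the two darts that start its path. Let $a$ be the one with the smaller number, say with tail $x$. We use the naming of $(N_e,x,y)$ with the prefix $(0,i(a))$. For $Y_x$ we use the prefix $(1,j)$, where $j$ is the least number of a dart at $x$. The code of the resulting naming of $X$ is determined by $C(w)$, so the naming is canonical.

### Step 2: Blocks

- *Input:* A block $B$ of $G$, possibly with marks. At some vertices $x$, a pendant graph $Y_x$ that is a union of branches at $x$ not containing $B$, with a canonical naming of $(Y_x,x)$.
- *Output:* A canonical naming of the union of $B$ and the $Y_x$.

A connected union of blocks contains all shortest paths of $G$ between its vertices. So both $B$ and the whole input have diameter at most $D$.

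A single edge with ordered ends is named by giving its darts the names $0$ and $1$. If $B$ is a single edge, Step 1 applies directly. So let $B$ be 2-connected, and root $\mathcal T$ at a central node. If there are two central nodes, we run the algorithm for both and keep the smaller code.

For a node $\mu$ other than the root, let $B_\mu$ be the lower side of the split between $\mu$ and its parent. The poles of this split are the *poles of $\mu$*. The *size* of $\mu$ is the number of edges of $B_\mu$, and its *rank* is $\lfloor\log_2\text{size}\rfloor$. The root has rank $\infty$. Let $G_\mu$ consist of $B_\mu$ and the pendant graphs at its inner vertices.

A node has at most one child of its own rank. Hence the nodes of rank $r$ form disjoint paths, which we call *chains*. Using sizes to isolate a large child goes back to Lindell's tree canonization [Lin92].

We work in phases $r=1,\dots,O(\log n)$. Let $\mu_1,\dots,\mu_k$ be a chain of rank $r$, listed from the top. Phase $r$ computes a canonical naming of $(G_{\mu_1},\sigma)$ for both orders $\sigma$ of the poles. Different chains of rank $r$ have edge-disjoint graphs $G_{\mu_1}$ and are treated simultaneously.

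**The pieces of a chain.** Let the *piece* $Q_i$ consist of the edges of $G_{\mu_i}$ that are not in $G_{\mu_{i+1}}$, and let $Q_k=G_{\mu_k}$. Let $S_i$ be the skeleton of $\mu_i$ without the virtual edges to its parent and to $\mu_{i+1}$.

The piece $Q_i$ arises from $S_i$ by attaching pendant graphs and replacing every edge $e$ by a graph $N_e$. Each $N_e$ is a single edge or was named in an earlier phase. By Theorem 4.1, the vertices of $S_i$ know how their edges are distributed among these graphs. Every other vertex of $Q_i$ has all its edges in one of them and is reached by BFS. By Lemma 2.2, each $N_e$ and each component of $Q_i$ has diameter $O(D)$.

For every order $\sigma$ of the poles of $\mu_i$ and every order $\tau$ of the poles of $\mu_{i+1}$, we compute a canonical naming of the marked graph $(Q_i,\sigma,\tau)$. For $i=k$ there is no $\tau$. There are three cases.

- *The skeleton is a bond.* We sort the graphs $(N_e,\sigma)$.
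- *The skeleton is 3-connected.* Then $S_i$ is connected, because at most two edges were removed. Paths through the $N_e$ inherit a rotation scheme from $B$. They extend within $B$ to a subdivision of the whole skeleton. So this scheme and its inverse are the restrictions of the two planar schemes of the skeleton. We apply Step 1 to both and keep the smaller code.
- *The skeleton is a cycle.* Then $S_i$ consists of one or two paths, which have a unique rotation scheme. We apply Step 1 to each path that has an edge. We add the prefix $0$ if the path contains the first vertex of $\sigma$, and $1$ otherwise.

Call the resulting code $c_i(\sigma,\tau)$. In the last case one path may be a single vertex. Then one mark of $\sigma$ and one mark of $\tau$ are absent from the code, and this tells us that they denote the same vertex.

**Joining the pieces.** Given $\sigma_1$, choose orders $\sigma_2,\dots,\sigma_k$ such that
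$$c_1(\sigma_1,\sigma_2),\ \dots,\ c_{k-1}(\sigma_{k-1},\sigma_k),\ c_k(\sigma_k)$$
is lexicographically least. Use the corresponding namings, and prefix the names in $Q_i$ by the size of $\mu_i$. These sizes are distinct. The least sequence does not depend on the representation. It determines the named pieces and the way they are glued, so we get a canonical naming of $(G_{\mu_1},\sigma_1)$.

We have to find the $\sigma_i$ quickly. Since no two cycles are adjacent, $Q_i\cup Q_{i+1}$ is connected, and by Lemma 2.2 it has diameter $O(D)$. In this graph we compare the at most four codes $c_i(\sigma,\tau)$, first for all odd $i$ and then for all even $i$. For $i=k$ we use $Q_k$ alone. Both poles of $\mu_i$ learn the outcome, along with the size and the poles of $\mu_{i+1}$.

Put $A_1=\{\sigma_1\}$. Let $M_i$ be the set of pairs $(\sigma,\tau)$ with $\sigma\in A_i$ whose code is least, and let $A_{i+1}$ be the set of their second entries. By induction, $A_i$ is the set of orders in which a least prefix of the sequence can end. We therefore choose $\sigma_k\in A_k$ with least code, and then go backwards, choosing $\sigma_i$ with $(\sigma_i,\sigma_{i+1})\in M_i$.

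Both passes run along one shortest path $P$ in $B_{\mu_1}$ from a pole of $\mu_1$ to a pole of $\mu_k$. It has length $O(D)$. A message that holds $A_i$ and the size of $\mu_i$ moves along $P$. Whenever it is at a pole of $\mu_i$, that vertex updates it from $i$ to $i+1$, and repeats this if it is also a pole of $\mu_{i+1}$.

No node is missed. A pole of $\mu_i$ is not an inner vertex of $B_{\mu_{i+1}}$, and $P$ ends in $B_{\mu_{i+1}}$. So the rest of $P$ contains a pole of $\mu_{i+1}$. The backward pass retraces $P$. Finally, the choices are broadcast in the pieces. Thus a phase takes $\tilde O(D)$ rounds, however long the chains are.

**The root.** After the last phase, all graphs $N_e$ of the root skeleton are named. If this skeleton is a cycle or is 3-connected, we apply Step 1 to each of its planar schemes and keep the least code. If it is a bond, we name the union of the $N_e$ in both directions by sorting. Then we apply Step 1 to a frame with one edge, which adds the remaining pendant graphs.

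### Step 3: Combining the blocks

Let $G$ have $m$ edges. We root the tree of blocks and cut vertices at its centroid. If some vertex has only branches with at most $m/2$ edges, it is unique and is the root. Otherwise every vertex has a branch with more than $m/2$ edges, and the root is the unique block that lies in these branches for all its vertices. By Theorem 4.1, the vertices know the sizes of their branches. Hence they know the direction of the root.

For a block $B$ other than the root, let $x_B$ be its upper cut vertex and $G_B$ the branch at $x_B$ that contains $B$. The size of $B$ is the number of edges of $G_B$, and $x_B$ broadcasts it in $B$. Ranks and chains are defined as in Step 2. We again proceed by increasing rank.

Let $B_1,\dots,B_k$ be a chain. For all $i$ simultaneously, we do the following.

1. At each vertex $x\ne x_{B_i}$ of $B_i$, sort the lower branches of smaller rank. They were named in earlier phases. Their union is $Y_x$.
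2. Mark $x_{B_i}$ and, if $i<k$, give a second mark to $x_{B_{i+1}}$. Apply Step 2 to $B_i$ with these pendant graphs.
3. Prefix the names by the size of $B_i$.

The graphs treated in one phase are edge-disjoint. Their codes and marks determine how they are glued, so we obtain a canonical naming of $(G_{B_1},x_{B_1})$. At the end, a root vertex sorts its branches. For a root block, we sort the lower branches at each vertex and apply Step 2.

There are $O(\log n)$ phases here, each with $O(\log n)$ phases of Step 2. Each of the latter takes $\tilde O(D)$ rounds and adds $O(1)$ entries to a name. This gives the time bound, and also the bound on the length of names used in Section 2.

### Step 4: From names to labels

The vertices of $G$ now have distinct short names. Run BFS from the vertex with the least name. Every other vertex takes as its parent the neighbor in the previous layer with the least name. Order children by their names, and let $\lambda(v)$ be the preorder number of $v$. This takes $\tilde O(D)$ rounds.

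The graph $\lambda(G)$ is determined by the code of the naming. We define it to be $\mathrm{can}(G)$. To finish the proof of Theorem 3.1, it remains to compute the decompositions.

## 4 Computing the Decompositions

**Theorem 4.1.** *In a planar network, every vertex $u$ can learn the following in $\tilde O(D)$ rounds.*

*(a) The distribution of its edges among its branches, and the number of edges of each branch.*

*(b) If the network is 2-connected: the tree $\mathcal T_u$, the types of its nodes, the skeleton edges at $u$, and the edges at $u$ for which these stand. For each choice of a central root, also the directions of the edges of $\mathcal T_u$ and the ranks of its nodes.*

In Step 2, part (b) is applied to all blocks simultaneously.

**Measuring a subgraph at its boundary.** Let $m$ be the number of edges. We compute weights $\omega(a)\in\mathbb Z_m$ such that $\omega(a)+\omega(\bar a)=1$ for every edge, and the weights of the darts with a common tail sum to $0$. They are dual to the weights used by Park and Phillips [PP93] to measure the inside of a cycle.

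Take a BFS tree, and give the two darts of each non-tree edge the weights $0$ and $1$. From the leaves upwards, every vertex chooses the weight of the dart to its parent so that its sum is $0$. The sum at the root is then $m\equiv0$.

For any edge set $A$, the weights of all its darts sum to $|A|$ modulo $m$. A vertex with all its edges in $A$ contributes nothing. So if $0<|A|<m$, the weights at the boundary of $A$ determine $|A|$.

**Proof of (a).** Two edges at $u$ lie in different branches if and only if they are separated, in the rotation at $u$, by two corners of the same face.

Indeed, two such corners give a closed curve that meets the graph only in $u$ and separates the edges. Conversely, let $A$ be the branch of the first edge. The second edge lies between two consecutive darts of $A$ at $u$. Since $A-u$ is connected, the facial walk of $A$ between these darts does not visit $u$ on the way. So the corners of $G$ at its two ends belong to the same face.

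Thus $u$ finds its branches from the face identifiers, and their sizes from the weights. ∎

**Proof of (b).** Now every face is bounded by a cycle, so a vertex has at most one corner in each face. Let $\psi(u,f)$ be the sum of the weights at $u$, taken clockwise from some fixed corner up to the corner of $f$.

Suppose that distinct vertices $u,v$ lie on distinct faces $f,g$. A closed curve through $u,f,v,g$ divides the edges into two nonempty sets. Let $A(u,f,g,v)$ be the one that contains the edges at $u$ clockwise from $f$ to $g$. At $v$, it contains the edges clockwise from $g$ to $f$. Therefore
$$|A(u,f,g,v)|\equiv\psi(u,g)-\psi(u,f)+\psi(v,f)-\psi(v,g)\pmod m.\tag{1}$$

Call $(u,f,g,v)$ *tight* if no vertex of $A(u,f,g,v)$ other than $u,v$ lies on both $f$ and $g$. We need two observations.

- *If $\{u,v\}$ has several bridges, they are the sets $A(u,f,g,v)$ for consecutive common faces $f,g$ of $u$ and $v$.* If two consecutive edges at $u$ lie in different bridges, the facial cycle between them must pass through $v$. Conversely, a curve from $u$ to $v$ through a common face crosses no bridge.
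- *$A(u,f,g,v)$ has no cut vertex if and only if the quadruple is tight.* By 2-connectivity, a cut vertex separates $u$ from $v$ in this graph, so it lies on the arcs of both $f$ and $g$. Conversely, a curve from $f$ to $g$ through a common inner vertex separates $u$ from $v$.

So each good split with pole $u$ has sides $A(u,f,g,v)$ and $A(u,g,f,v)$, and at least one of the two quadruples is tight. We show how $u$ finds these splits.

*Short lists.* The incidence graph of vertices and faces is simple, planar and bipartite. In each of $O(\log n)$ stages, all nodes with at most 8 remaining neighbors retire. These are at least half of the remaining nodes. A retiring node stores a *list* of those neighbors, with the values $\psi$ of the incidences and its own identifier. This is the peeling procedure of [BE10], and the lists are adjacency labels as in [KNR92]. A face performs a stage with $O(1)$ sums, minima and broadcasts.

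Every face broadcasts its list. Each incidence occurs in the list of at least one of its ends. So if $u$ receives the list of $v$, it knows all common faces of $u$ and $v$, and by (1) all sizes $|A(u,f,g,v)|$.

*Delivering the lists.* We claim that $u$ can receive the list of $v$ for all tight quadruples $(u,f,g,v)$. As in the listing of 4-cycles in [CN85], consider a member of $\{u,f,g,v\}$ that retires first.

If it is a face, then $v$ is in its list. This case is covered by letting every face broadcast the lists of its at most 8 listed vertices.

Otherwise, $f$ and $g$ occur together in the list of a vertex, at some positions $i<j\le8$. We treat the pairs $i,j$ one after another. Let $K$ be the graph on the faces in which two faces are adjacent if they are at positions $i,j$ in the list of some vertex. A subdivision of $K$ is contained in the incidence graph, so $K$ is planar.

We peel $K$ as well. By 13 minimum computations, each remaining face finds out whether it has at most 12 distinct remaining neighbors in $K$, and if so, which ones. At least half of the remaining faces do. Such a face handles these neighbors one at a time and then retires.

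To handle a neighbor, the face broadcasts the neighbor's identifier. The vertices on both faces mark their corners, and consecutive marked corners exchange the lists of their vertices. If $(u,f,g,v)$ is tight, then $u$ and $v$ are consecutive common vertices on both $f$ and $g$. This proves the claim.

*The local tree.* For fixed $u,f,g$, the sets $A(u,f,g,v)$ are nested, and the smallest one is the tight one. By the claim, $u$ knows this $v$ and recognizes it by (1). With the two observations, $u$ can now list all good splits with pole $u$. For each side, it knows the size and the edges at $u$.

Let $A,A'$ be two such sides, where the edges of $A$ at $u$ are among those of $A'$. Then $A$ and $A'$ intersect, and so do their complements. Since both come from edges of $\mathcal T$, one contains the other, and their sizes tell which. So $u$ knows all containments among these sides.

The containments determine $\mathcal T_u$ and the skeleton edges at $u$. A skeleton is a cycle if $u$ has degree 2 in it, a bond if all its edges at $u$ have the same other end, and 3-connected otherwise.

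*Directions and ranks.* The lower side of a good split is its smaller side. At most one good split has sides of equal size. Its poles announce it, and its two directions give the two choices of the root.

The vertex $u$ is a pole of every node of $\mathcal T_u$ except the top one, so it knows their ranks. For the top node, let $\kappa_r(u)$ be the number of lower sides of rank $r$ that have $u$ as an inner vertex. These sides belong to the top node and its ancestors. So the top node has the least rank $r$ with $\kappa_r(u)>0$, and it is the root if there is no such $r$.

For an edge $e$ at $u$, let $\beta_r(u,e)$ be the number of lower sides of rank $r$ that have pole $u$ and contain $e$. This number is known to $u$. For $e=uv$ we have
$$\kappa_r(u)+\beta_r(u,e)=\kappa_r(v)+\beta_r(v,e),$$
since both expressions count the lower sides of rank $r$ that contain $e$. Summing along a BFS tree gives $\kappa_r$ up to an additive constant. The constant is fixed by $\min_u\kappa_r(u)=0$, which is attained on the root skeleton. ∎

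This completes the proofs of Theorems 4.1 and 3.1.

## 5 Isomorphism and Symmetry

**Theorem 5.1.** *Each of the following tasks takes $\tilde O(D)$ rounds with high probability.*

1. *Decide whether a planar network is isomorphic to a graph known to one of its vertices.*
2. *Given two planar networks of diameter at most $D$, joined by one communication link, decide whether they are isomorphic. If so, give equal labels to the vertices that correspond under some isomorphism.*
3. *Decide whether a planar network has a nontrivial automorphism, and tell each vertex whether it is fixed by all automorphisms.*

*Proof.* For the first two tasks, compute canonical labelings and compare fingerprints of the labeled edges and colors. A vertex that knows a connected planar graph computes its canonical form locally.

For the third task, run the algorithm with fresh random identifiers, and order the edges at each vertex by the identifiers of the neighbors. The distribution of $\lambda$ is then invariant under the automorphism group. This group acts simply transitively on the isomorphisms from $G$ to $\mathrm{can}(G)$. So, conditioned on success, $\lambda$ is uniform among them.

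Hence $\lambda(v)$ is uniform on a set as large as the orbit of $v$. After $O(\log n)$ independent runs, a fixed vertex has seen only one label. Every other vertex has seen at least two, with high probability. ∎

## 6 Lower Bounds

**Theorem 6.1.** *For any canonical form, canonical labeling requires $\Omega(D)$ rounds on colored paths, even with randomness. Deterministic algorithms require $\Omega(n/\log n)$ rounds on uncolored trees of diameter $O(\log n)$.*

*Proof.* Take a path with an even number of vertices whose ends have different colors. Exchanging these colors exchanges the canonical labels of the two middle vertices. These vertices cannot notice the change in fewer than $(D-1)/2$ rounds.

The second bound uses a cut-and-paste argument, as in [GS16]. Let $k$ be a power of two and $\ell=2\log_2k$. Encode a string of $\ell$ bits by a path on $\ell$ vertices, rooted at one end. Its $j$-th vertex gets two leaves if bit $j$ is $0$, and a pendant path of length two otherwise. This gives $k^2$ non-isomorphic rooted trees with $3\ell$ vertices each.

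Attach $k$ distinct ones to a new root. We obtain a family $\mathcal F$ of $\binom{k^2}{k}\ge k^k$ non-isomorphic rooted trees. For $T,T'\in\mathcal F$, let $G(T,T')$ be obtained by joining their roots. It has $n=\Theta(k\log k)$ vertices and diameter $O(\log n)$. We use fixed disjoint sets of identifiers on the two sides, and fixed identifiers for the two roots.

The *transcript* of a run consists of the messages on the middle edge and the final labels of its two ends. Suppose that $G(T,T)$ and $G(T',T')$ have the same transcript. Then $G(T,T')$ and $G(T',T)$ have this transcript too. These two graphs are isomorphic, so matching equal labels is an isomorphism. It maps left root to left root and right root to right root. Hence $T=T'$.

So there are at least $|\mathcal F|=2^{\Omega(n)}$ transcripts. An algorithm with $R\ge1$ rounds has at most $2^{O(R\log n)}$ of them, which gives $R=\Omega(n/\log n)$. ∎

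## Open Problems

We have not tried to minimize the power of $\log n$, and it would be interesting to know whether $O(D\log n)$ rounds suffice. A larger question is whether Theorem 3.1 extends to networks of bounded genus or with an excluded minor. Our proof uses both the uniqueness of embeddings and the fact that the sphere has no proper connected covers. Both fail on the torus.
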